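\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\theoremstyle{definition}
\newtheorem*{questions}{Open Questions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Symmetry of Two-Layer Traveling Waves]
{Reflection Symmetry of Two-Layer Traveling Wave Solutions to the Allen-Cahn Equation in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove, in every dimension, that a monotone traveling wave solution
of the balanced Allen-Cahn equation has a vertical hyperplane of
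symmetry if its front satisfies a one-sided growth bound. The bound is
known to hold for all monotone fronts in $\R^2$ and for all
non-axisymmetric ones in $\R^3$. We also prove a version without
monotonicity. In the plane it gives the even symmetry of every wave
with two upward ends and bounded energy on horizontal lines.
\end{abstract}

\maketitle

\section{Introduction}

When the two stable states of a bistable equation have the same
energy, a flat interface between them does not move. A front of
positive speed is therefore curved, and one may ask how much symmetry
the equation imposes on it. We study this question for the Allen-Cahn
equation
\begin{equation}\label{ac}
v_t=\Delta v-F'(v),\qquad (x,y,t)\in\R^{n-1}\times\R\times\R,
\end{equation}
in an arbitrary dimension $n\ge2$. The potential $F\in C^3([-1,1])$ is
balanced:
\[
F(\pm1)=F'(\pm1)=0,\qquad F''(\pm1)>0,\qquad F>0\ \text{ in }(-1,1).
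\]
A traveling wave solution $v=u(x,y-ct)$ with $c>0$ satisfies
\begin{equation}\label{wave}
\Delta u+cu_y-F'(u)=0,\qquad |u|<1\quad\text{in }\R^n.
\end{equation}
The waves usually considered also satisfy
\begin{equation}\label{mono}
u_y>0,\qquad \lim_{y\to\pm\infty}u(x,y)=\pm1\quad\text{for every }x.
\end{equation}
Each level set $\{u=s\}$ is then a graph $y=\gamma^s(x)$.

Let $g$ be the increasing solution of $g'=\sqrt{2F(g)}$ with values in
$(-1,1)$, normalized by $\int_\R t\,g'(t)^2dt=0$. We put
\[
\sigma=\int_\R g'^2dt,\qquad \mu=\sqrt{F''(1)},\qquad
e=e(u)=\tfrac12|\nabla u|^2+F(u).
\]
We fix $\alpha\in(0,1)$ and $\mu_0>0$ such that $F''(s)\ge\mu_0$ for
$\alpha\le|s|\le1$. The horizontal variable is written as $x=(x_1,z)$,
with $z\in\R^{n-2}$.

Axially symmetric solutions of \eqref{wave}, \eqref{mono} were
constructed in \cite{cghnr}. Their level sets are asymptotic to
hyperbolic cosine curves for $n=2$ and to paraboloids for $n\ge3$. The
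first symmetry theorem is the following.

\begin{theorema}[Gui \cite{gui}]
Let $n=2$, and let $F$ have only one critical point in $(-1,1)$. Every
solution of \eqref{wave}, \eqref{mono} is even in $x$ after a
translation, and then $u_x<0$ for $x>0$.
\end{theorema}

Axial symmetry fails in higher dimensions \cite{tan}. In $\R^3$ one
reflection survives, by Theorem 1.1 and Corollary 1.4 of \cite{cg}.

\begin{theoremb}[Chen, Gui \cite{cg}]
Let $n=3$. Every solution of \eqref{wave}, \eqref{mono} is symmetric
about a vertical plane. If it is not axially symmetric, then in
suitable horizontal coordinates, for all $s\in(-1,1)$ and $\eps>0$,
\[
\gamma^s(x_1,z)\le C_{s,\eps}\bigl(e^{(2\mu+\eps)|x_1|}+(1+|z|)^{1+\eps}\bigr).
\]
\end{theoremb}

The same paper proves uniqueness in $\R^2$ and among axially symmetric
waves, and exhibits waves in $\R^3$ with exactly one plane of symmetry.

At a large height, a non-axisymmetric wave in Theorem B consists of two
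almost parallel transition layers. Such waves correspond to translating
solutions of the mean curvature flow which lie in a slab. Convex
solutions of that kind are symmetric in all dimensions \cite{blt}. For
\eqref{wave} with $n\ge4$ we know of no earlier symmetry theorem for
waves with two layers. Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge2$, and let $u$ solve \eqref{wave} with $u_y\ge0$. Assume that
there is $p<2$ such that, for every $\kappa>2\mu$ and some constant
$C_\kappa$,
\begin{equation}\label{growth}
u(x_1,z,y)\ge\alpha\quad\text{whenever}\quad
y\ge C_\kappa\bigl(e^{\kappa|x_1|}+|z|^p\bigr).
\end{equation}
Then there is $\beta\in\R$ such that
\begin{equation}\label{concl}
u(2\beta-x_1,z,y)=u(x_1,z,y),\qquad u_{x_1}<0\ \text{ for }x_1>\beta .
\end{equation}
\end{theorem}

For a wave satisfying \eqref{mono}, condition \eqref{growth} is an upper
bound on the single function $\gamma^\alpha$. No convexity is assumed,
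and nothing is assumed where $y\lesssim|z|^p$, which is where the two
layers may join. The condition always holds for $n=2$ (see
\cite[Lemmas 2.3 and 2.7]{gui} and \cite{cg}). By Theorem B it holds for
every non-axisymmetric wave when $n=3$.

The restriction $p<2$ is sharp. Indeed, extend the paraboloidal wave of
$\R^3$ trivially to $\R^4$. It satisfies \eqref{growth} with $p=2$ in
every system of horizontal coordinates, but it is not symmetric about
any hyperplane oblique to the direction of extension.

Theorem \ref{main} follows from a result in which neither part of
\eqref{mono} is needed. To state it, write $X=(x_1,z,y)$. For
$P\in\R^n$ and $\tau>0$ put
\[
\Phi_{P,\tau}(X)=(4\pi\tau)^{-\frac{n-1}2}
\exp\Bigl(-\frac{|X-P-c\tau\be_y|^2}{4\tau}\Bigr),\qquad
\Theta(P,\tau)=\int_{\R^n}\Phi_{P,\tau}\,e\,dX .
\]
The limit $\Theta_\infty=\lim_{\tau\to\infty}\Theta(P,\tau)\in(0,\infty]$
exists and does not depend on $P$; see Section 2.1.

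\begin{theorem}\label{layers}
Let $n\ge2$, and let $u$ solve \eqref{wave} with
$\Theta_\infty\le2\sigma$. Assume that there are $\eta\in(\frac12,1)$,
$a>0$ and functions $|b(Y)|\le L(Y)=Y^{o(1)}$ with the following
property. For all large $Y$, and for $|z|\le Y^\eta$, $Y\le y\le4Y$,
\begin{align}
u&\ge\alpha&&\text{if }\ |x_1-b(Y)|\le a\log Y,\label{inner}\\
u&\le-\alpha&&\text{if }\ L(Y)\le|x_1|\le Y^\eta.\label{outer}
\end{align}
Then \eqref{concl} holds for some $\beta\in\R$.
\end{theorem}

For waves satisfying \eqref{mono}, the bound on $\Theta_\infty$ is a
consequence of \eqref{outer}; see Lemma \ref{flux}. In the plane the
assumptions on the width of the front can be removed. This gives the
conclusion of Theorem A without \eqref{mono}.

\begin{theorem}\label{plane}
Let $n=2$, and let $u$ solve \eqref{wave}. Assume that
$\sup_y\int_\R e(u)(x,y)\,dx<\infty$ and that $u(\cdot,y)$ has exactly
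two zeros for all large $y$. Then $u$ is even in $x$ after a
translation, and $u_x\ne0$ for $x>0$.
\end{theorem}

Our results fall short of an unconditional theorem for $n\ge4$. Waves
with round or cylindrical ends are not treated, and we do not prove that
all the remaining waves satisfy \eqref{growth}.

We locate the plane of symmetry by the first moment of the Gaussian
energy, an idea taken from \cite{cg}. The comparison with the reflected
wave is done differently. In \cite{cg} the variable $z$ is one
dimensional, and the reflecting plane is tilted away from the front
separately on $z>0$ and $z<0$. When $z$ has more components, the faces
of such a decomposition extend into the region where nothing is known.
We return instead to \eqref{ac} and reflect in a very large sphere that
shrinks slowly. The front enters this sphere only in a bounded set,
which at an early time lies inside the region covered by \eqref{inner}.
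Inversion is not a symmetry of \eqref{ac}, but the motion of the sphere
absorbs the error. This relies on a lower bound for $|u_{x_1}|$ that is
polynomial in the width of the front, which we prove by adapting
Korevaar's interior gradient estimate \cite{kor}. For moving spheres in
elliptic problems, see \cite{lz,mcc}.

Section 2 contains the proof of Theorem \ref{layers}. In Section 3 we
estimate the width of a monotone wave and deduce Theorem \ref{main}.
Theorem \ref{plane} is proved in Section 4.

\section{Reflection Symmetry of Traveling Wave Solutions with Two Layers}

The proof of Theorem \ref{layers} has three steps. We first show that
at large heights the two layers are symmetric about a fixed plane, up to
an error $o(1)$. We then prove the lower bound for $|u_{x_1}|$. Finally
we use moving spheres to obtain exact symmetry.

We write $X=(x_1,X')$, $X'=(z,y)$, $u_1=u_{x_1}$, and $\nabla'$ for the
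gradient in $X'$. For a point $P=(p_1,P')$ we write $P'=(p_z,p_y)$. Put
\[
m=\sqrt{2F},\qquad G(s)=\int_{-1}^sm,\qquad A=e-u_1^2,\qquad
\cT=\{|u|\le\alpha\}.
\]
The function $m$ is Lipschitz and $G(1)=\sigma$. By interior estimates,
$u$ is bounded in $C^3(\R^n)$.

\subsection{Preliminary estimates and the Gaussian identity}

In this subsection $u$ is any solution of \eqref{wave}. The first
assertion below is Modica's inequality \cite{mod}, stated for traveling
waves in \cite{gui}.

\begin{lemma}\label{basic}
{\rm(i)} $|\nabla u|^2\le2F(u)$.

{\rm(ii)} There is $\nu>0$ such that
$1-|u(X)|\le Ce^{-\nu\dist(X,\cT)}$.

{\rm(iii)} Let $0<\mu'<\mu$ and let $l$ be large. If $u\ge\alpha$ for
$|x_1|\le l$, $|X'-X_0'|\le l^2$, then
$1-u(0,X_0')\le C_{\mu'}e^{-\mu'l}$.
\end{lemma}

\begin{proof}
If (i) fails, a limit $U$ of translates of $u$ is a solution for which
$w=|\nabla U|^2-2F(U)$ attains a positive maximum. Where
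$\nabla U\neq0$ we have
\[
\Delta w+cw_y=2|\nabla^2U|^2-2F'(U)^2
\ge2F'(U)|\nabla U|^{-2}\,\nabla U\cdot\nabla w .
\]
By the strong maximum principle $w$ is a positive constant. Then
$\inf|\nabla U|>0$, which is impossible for a bounded function.

Outside $\cT$ the function $w=1-|u|$ satisfies
$\Delta w+cw_y\ge\mu_0w$. Comparison on a cube with a multiple of
$\sum_i\cosh\nu'(X_i-X_{0,i})$, where $\nu'^2+c\nu'\le\mu_0$, gives
(ii). In (iii), by (ii) we may replace $\mu_0$ by $\mu'^2$ in the set
$|x_1|\le l-K$, $|X'-X_0'|\le l^2/2$, where $K=K(\mu')$. The same
comparison, with the term $2e^{-\mu'(l-K)}\cosh\mu'x_1$ in the first
variable, gives the result.
\end{proof}

By (i), the function $g^{-1}\circ u$ is $1$-Lipschitz, and
\[
|\nabla'u|^2\le A\le e\le2F(u)\le C(1-|u|)^2 .
\]
For a continuous, piecewise smooth function $\vp=\vp(x_1)$ of polynomial
growth, set
\[
I_\vp(P,\tau)=\int_{\R^n}\vp(x_1)\,\Phi_{P,\tau}\,e\,dX .
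\]
The next lemma is a weighted form of the monotonicity formula of Huisken
and Ilmanen \cite{hui,ilm}; compare \cite{nw}.

\begin{lemma}\label{gauss}
There is a function $\Psi=\Psi_{P,\tau}\ge0$, independent of $\vp$, such
that
\begin{equation}\label{identity}
\partial_\tau I_\vp(P,\tau)=\int\vp\,\Phi_{P,\tau}\Psi
+\int\vp''\,\Phi_{P,\tau}A .
\end{equation}
Here $\vp''$ is understood as a measure.
\end{lemma}

\begin{proof}
Translate so that $P=0$. Let $v(X,t)=u(X-ct\be_y)$, $\tau=-t$, and
$\Phi=(4\pi\tau)^{-(n-1)/2}e^{-|X|^2/4\tau}$. The tensor
$\mathbf T=\nabla v\otimes\nabla v-e(v)\,\mathrm{Id}$ satisfies
$\dv\mathbf T=v_t\nabla v$, and $e(v)_t=\dv(v_t\nabla v)-v_t^2$. Hence
\begin{gather*}
(\Phi e(v))_t=\dv\bigl(\Phi v_t\nabla v+\mathbf T\nabla\Phi\bigr)-\Phi\Psi,\\
\Psi=\Bigl(v_t-\frac{X\cdot\nabla v}{2\tau}\Bigr)^2
+\frac{2F(v)-|\nabla v|^2}{4\tau}\ge0 .
\end{gather*}
The first component of the vector field in parentheses equals
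$\dv(\Phi\mathbf T\be_1)$, and $\mathbf T_{11}=-A$. Multiply by $\vp$
and integrate by parts twice.
\end{proof}

We record three consequences. First, if $\vp\ge0$ is convex, then
$I_\vp$ is nondecreasing in $\tau$, and
\begin{equation}\label{convex}
\int_{\tau_1}^{\tau_2}\!\!\int\vp\,\Phi_{P,\tau}\Psi\,dX\,d\tau
\le I_\vp(P,\tau_2)-I_\vp(P,\tau_1).
\end{equation}

Second, $\Theta=I_1$ increases to a limit $\Theta_\infty$. For two fixed
poles, the ratio of the kernels tends to $1$ uniformly on
$|X-c\tau\be_y|\le\tau^{2/3}$, and the remaining integrals tend to zero.
So $\Theta_\infty$ is independent of $P$. It follows that every ball
satisfies
\begin{equation}\label{balls}
\int_{B_r(X)}e\le C\,\Theta_\infty\,r^{n-1}.
\end{equation}

Third, $F(u)\ge1/C$ on the unit ball around any point of $\cT$. Hence,
for every $\vp\ge0$,
\begin{equation}\label{detect}
\min_{|s-q_1|\le1}\vp(s)\le C\,I_\vp(Q,1)\qquad\text{if }Q\in\cT .
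\end{equation}

\subsection{The two layers are asymptotically symmetric}\label{sec22}

From now until the end of Section 2, $u$ is as in Theorem \ref{layers}.
Enlarging $L(Y)$, we assume that it is nondecreasing and at least
$(\log Y)^2$. Fix $\eta_1\in(\frac12,\eta)$. For a large number $H$ put
\[
L=L(H/2),\qquad b=b(H/2),\qquad
Z_H=\{X':|z|\le4H^{\eta_1},\ |y-H|\le H/4\}.
\]
We call a quantity \emph{negligible} if it is $O(H^{-N})$ for every $N$.
By Lemma \ref{basic} there is $\delta\in(0,\frac12)$ such that, for
$X'\in Z_H$,
\begin{equation}\label{small}
\begin{aligned}
&e+\sigma-G(u)\le H^{-\delta}&&\text{if }|x_1-b|\le1,\\
&e+G(u)\ \text{ is negligible}&&\text{if }2L\le|x_1|\le4H^{\eta_1}.
\end{aligned}
\end{equation}

We say that the kernel $\Phi_{P,\tau}$ \emph{has height} $H$ if
\[
|p_y+c\tau-H|\le H/8,\qquad |p_1|,|p_z|\le2H^{\eta_1},\qquad
1\le\tau\le4H/c .
\]
Since $\eta_1>\frac12$, the set $\{X'\in Z_H,\ |x_1|\le2L\}$ then
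accounts for $I_\vp(P,\tau)$ up to a negligible error, for every
polynomially bounded weight $\vp$. We use this repeatedly.

Write $\Phi_{P,\tau}=e^{-(x_1-p_1)^2/4\tau}\,\bar\Phi_{P,\tau}(X')$, so
that $\bar\Phi_{P,\tau}$ is a probability density on $\R^{n-1}$. The
gradient $|\nabla_P\Phi_{P,\tau}|$ is at most $C\tau^{-1/2}$ times the
kernel with the same center and twice the variance. Since
$\Theta\le2\sigma$, kernels of height $H$ satisfy
\begin{equation}\label{pole}
|\nabla_PI_\vp(P,\tau)|\le CL\tau^{-1/2}
\qquad\text{if }|\vp|\le L+|x_1| .
\end{equation}

Define
\[
D(X')=\int_b^{2L}\bigl(e+\partial_1G(u)\bigr)dx_1
+\int_{-2L}^b\bigl(e-\partial_1G(u)\bigr)dx_1 .
\]
The integrands are nonnegative, because
$e\pm\partial_1G(u)=\frac12|\nabla'u|^2+\frac12(u_1\pm m(u))^2$.

\begin{lemma}\label{energy}
If $\Phi_{P,\tau}$ has height $H$, $p_1=0$ and $\tau\ge2L^2$, then
\[
\bigl(2\sigma-\Theta(P,\tau)\bigr)+\int\bar\Phi_{P,\tau}D\,dX'
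\le C\bigl(H^{-\delta}+L^2/\tau\bigr).
\]
\end{lemma}

\begin{proof}
By \eqref{small}, $\int_{-2L}^{2L}e\,dx_1=2\sigma+D+O(H^{-\delta})$ on
$Z_H$. Therefore
\[
2\sigma\ge\Theta(P,\tau)\ge\Bigl(1-\frac{L^2}\tau\Bigr)
\Bigl(2\sigma+\int\bar\Phi_{P,\tau}D-CH^{-\delta}\Bigr).\qedhere
\]
\end{proof}

\begin{lemma}\label{center}
There is $\beta\in\R$ with the following property. For every $\eps>0$,
we have $I_{x_1}(P,\tau)\to2\sigma\beta$ as $\tau\to\infty$, uniformly
for $p_1=0$, $0\le p_y\le\tau^{1/\eps}$, $|p_z|\le p_y^{\eta_1}$.
\end{lemma}

\begin{proof}
The kernel $\Phi_{P,\tau}$ has height $H=p_y+c\tau$, and
$c\tau\le H\le C\tau^{\max(1,1/\eps)}$. Let $L'=\tau^{o(1)}$ be the value
of $L$ for the height $p_y+2c\tau$. Write
$|x_1|\le2L'+(|x_1|-2L')_+$. For $\tau\le\tau'\le2\tau$,
\eqref{identity} and \eqref{convex} give
\[
|I_{x_1}(P,\tau')-I_{x_1}(P,\tau)|
\le2L'\bigl(2\sigma-\Theta(P,\tau)\bigr)+I_{(|x_1|-2L')_+}(P,2\tau).
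\]
The last term is negligible. By Lemma \ref{energy}, the right side is at
most $\tau^{-\delta/2}$ for large $\tau$. Summing over dyadic values of
$\tau$, we see that $I_{x_1}(P,\tau)$ is within $C\tau^{-\delta/2}$ of
its limit. By \eqref{pole}, the limit is the same for all $P$.
\end{proof}

We now turn this averaged information into a pointwise statement.

\begin{lemma}\label{profile}
Let $X_0'=(z_0,H)$ with $|z_0|\le H^{\eta_1}$. There is a number
$f=f(X_0')$ such that, as $H\to\infty$, we have $f\to\infty$ and
\[
u(x_1,X')=g\bigl(f-|x_1-\beta|\bigr)+o(1)\qquad
\text{for }|x_1|\le H^{\eta_1},\ |X'-X_0'|\le1 .
\]
Both limits are uniform in $z_0$.
\end{lemma}

\begin{proof}
Put $r=H^{\delta/20}$ and $P_0=(0,X_0')$. All kernels in this proof have
height $H$, and every power of $L$ is $r^{o(1)}$. Define
\[
f^+=b+\sigma^{-1}I_{(x_1-b)_+}(P_0,r^8),\qquad
V(X')=b+\sigma^{-1}\int_b^{2L}G(u)\,dx_1 .
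\]
We show that the layer in $\{x_1>b\}$ is located at $f^+$.

\emph{Step 1: $V$ is close to $f^+$ on average.}
An integration by parts gives, on $Z_H$,
\[
\int_b^{2L}(x_1-b)\,e\,dx_1=\sigma(V-b)+O(LD)+O(H^{-\delta}).
\]
Let $p_1=0$ and $|P-P_0|\le2r^3$. By Lemma \ref{energy},
\[
I_{(x_1-b)_+}(P,r)=\sigma\int\bar\Phi_{P,r}(V-b)+O(L^3/r).
\]
Next use \eqref{identity}, \eqref{convex}, \eqref{small} and
$(x_1-b)_+\le3L+(|x_1|-2L)_+$. They give
\[
0\le I_{(x_1-b)_+}(P,r^8)-I_{(x_1-b)_+}(P,r)
\le3L\bigl(2\sigma-\Theta(P,r)\bigr)+Cr^8H^{-\delta}\le CL^3/r .
\]
By \eqref{pole}, replacing $P$ by $P_0$ in $I_{(x_1-b)_+}(P,r^8)$ costs
at most $CL/r$. Let $\bar V$ be the convolution of $V$ with the heat
kernel of $\R^{n-1}$ at time $r$. We have shown that
\[
\bar V=f^++O(L^3/r)\qquad\text{for }|X'-X_0'|\le r^3 .
\]

Let $|Q'-X_0'|\le r$ and $\bar\Phi=\bar\Phi_{Q,r^2}$. Translates of
$\bar\Phi$ by at most $r$ are bounded by $C\tilde\Phi$, where
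$\tilde\Phi$ has the same center and twice the variance. Also
$|\nabla V|\le C\sqrt{LD}$ by the Cauchy-Schwarz inequality. So, up to
negligible terms, Lemma \ref{energy} gives
\[
\int\bar\Phi\,|V-\bar V|\le C\sqrt r\int\tilde\Phi\,|\nabla V|
\le CL^2/\sqrt r .
\]
Consequently
\begin{equation}\label{Vf}
\int\bar\Phi\,|V-f^+|\le CL^3/\sqrt r .
\end{equation}

\emph{Step 2: the profile on most lines.}
Let $s_*=\int t^2g'(t)^2dt$. We claim that, uniformly for $X'\in Z_H$
with $D(X')\le1/r$,
\begin{equation}\label{variance}
\int_b^{2L}(x_1-V)^2e\,dx_1=s_*+o(1).
\end{equation}
On such a line write $\Gamma(x_1)=G(u(x_1,X'))$, and choose a zero
$x_*\in(b,2L)$ of $u$. Then $\Gamma'=q-e$, where $q\ge0$ and
$\int_b^{2L}q\le1/r$.

In particular $\Gamma\le G(0)+1/r$ for $x_1\ge x_*$. Hence
$e\ge F(u)\ge\Gamma/C$ there, and $\Gamma'\le q-\Gamma/C$. The same
argument applies to $\sigma-\Gamma$ for $x_1\le x_*$. We obtain
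\[
|\Gamma-\sigma\mathbf 1_{\{x_1<x_*\}}|\le\sigma e^{-|x_1-x_*|/C}+1/r
\qquad\text{on }[b,2L].
\]
Moreover $u_1+m(u)\to0$ in $L^2(b,2L)$. So $u(x_*+\cdot\,,X')$ converges
locally uniformly to a translate of $g(-\,\cdot)$. The normalization of
$g$ and dominated convergence show that $u(V+\cdot\,,X')\to g(-\,\cdot)$.
Finally, the left side of \eqref{variance} equals
\[
2\int_b^{2L}(x_1-V)\bigl(\Gamma-\sigma\mathbf 1_{\{x_1<V\}}\bigr)dx_1
+O(L^2/r).
\]
This tends to the corresponding integral for the exact layer, which is
$s_*$.

\emph{Step 3: the pointwise position.}
Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ on $(-\infty,0]$ and
$\chi=1$ on $[1,\infty)$. Put $\vp=\chi(x_1-b)(x_1-f^+)^2$. By Lemma
\ref{energy}, the set $\{D>1/r\}$ has $\bar\Phi$-measure at most
$CL^2/r$. Together with \eqref{Vf} and \eqref{variance}, this gives
$I_\vp(Q,r^2)\le s_*+o(1)$ whenever $|Q'-X_0'|\le r$ and
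$|q_1|\le H^{\eta_1}$.

We have $\vp''\ge0$ except on $[b,b+1]$, where $|\vp''|\le CL^2$ and
$A\le H^{-\delta}$. So \eqref{identity} yields
\begin{equation}\label{second}
I_\vp(Q,\tau)\le s_*+o(1)\qquad\text{for }1\le\tau\le r^2 .
\end{equation}
By \eqref{detect}, every $Q\in\cT$ with $b\le q_1\le2L$ and
$|Q'-X_0'|\le r$ satisfies $|q_1-f^+|\le K$, where $K$ is a fixed
constant. In particular $f^+-b\to\infty$.

Let $U$ be a limit of the translates $u(f^++x_1,X_0'+X')$ as
$H\to\infty$. Then $U\ge\alpha$ for $x_1<-K$ and $U\le-\alpha$ for
$x_1>K$. By Lemma \ref{basic}(ii), $U\to\mp1$ as $x_1\to\pm\infty$,
uniformly in $X'$. A bounded solution of $\Delta U+cU_y=F'(U)$ with such
uniform limits depends only on $x_1$, because $F'$ is increasing near
$\pm1$ \cite{bhm}. Thus $U=g(t_0-x_1)$ for some $t_0$.

Take $Q=(f^+,X_0')$ in \eqref{second}, let $H\to\infty$, and then let
$\tau\to\infty$. We get $s_*+\sigma t_0^2\le s_*$, so $t_0=0$. With Lemma
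\ref{basic}(ii), this proves that $u=g(f^+-x_1)+o(1)$ for
$b\le x_1\le H^{\eta_1}$ and $|X'-X_0'|\le1$.

In the same way $u=g(x_1-f^-)+o(1)$ for $-H^{\eta_1}\le x_1\le b$, where
$f^-=b-\sigma^{-1}I_{(b-x_1)_+}(P_0,r^8)$ and $b-f^-\to\infty$. By Lemmas
\ref{energy} and \ref{center},
\[
\sigma(f^++f^-)=I_{x_1}(P_0,r^8)+b\bigl(2\sigma-\Theta(P_0,r^8)\bigr)
\longrightarrow2\sigma\beta .
\]
The lemma follows with $f=(f^+-f^-)/2$.
\end{proof}

\subsection{A lower bound for the horizontal derivative}

Put $\alpha_1=(1+\alpha)/2$. We first note that there is a constant $K$
such that
\begin{equation}\label{nondeg}
\begin{gathered}
\text{if }|u(Q)|\le\alpha_1,\text{ then there is }\tilde Q\text{ with}\\
|\tilde Q-Q|\le K,\qquad\tilde q_1\ge q_1+1,\qquad
|\nabla u(\tilde Q)|\ge K^{-2}.
\end{gathered}
\end{equation}
Indeed, $u(Q+\be_1)$ lies in a fixed compact subinterval of $(-1,1)$. If
there were no such point, we would have $F(u)\ge1/C$ on a half ball of
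radius $K-1$. For large $K$ this contradicts \eqref{balls}.

A chain of Harnack inequalities would give the next lemma with a bound
exponentially small in $L$. It is essential that the bound is
polynomial. In this lemma $L$ is a free parameter.

\begin{lemma}\label{gradient}
Let $0<d\le1$, and let $L$ be sufficiently large depending on $d$.
Suppose that $|u(P)|\le\alpha_1$ and $0\le p_1\le L$. Suppose also that,
for $|X'-P'|\le5L^4$,
\[
u_1\le\tfrac12L^{-5}\ \text{ if }p_1-d\le x_1\le3L,\qquad
u\le-\alpha\ \text{ if }L\le x_1\le3L .
\]
Then $-u_1(P)\ge L^{-5}$.
\end{lemma}

\begin{proof}
Put
\[
\cL=\Delta+c\partial_y-F''(u),\qquad S=|\nabla u|,\qquad h=L^{-5}-u_1 .
\]
Then $\cL h=-L^{-5}F''(u)$, and $\cL S\ge0$ where $S>0$. In the given
region $h\ge\frac12L^{-5}$, so $|\Delta h+ch_y|\le Ch$. Hence $h$
satisfies the Harnack inequality and $|\nabla h|\le Ch$ in
\[
\Omega=\{p_1-d/2\le x_1\le2L,\ |X'-P'|\le4L^4\},
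\]
with constants depending on $d$ but not on $L$. Define
\[
\zeta=(x_1-p_1+d)^2-d^2/4-L^{-6}|X'-P'|^2 .
\]
In $\Omega$ we have $\zeta\le9L^2$, $d\le\zeta_{x_1}\le6L$,
$|\nabla'\zeta|\le8L^{-2}$ and $\Delta\zeta+c\zeta_y\ge3/2$.

We claim that $h\ge L^{-4}S\zeta$ in $\Omega$. If not, there is a
smallest $k>0$ such that $h\ge L^{-4}S(\zeta-k)$ in $\Omega$, and
equality holds at some point $Q$. Since $h>0$, we have $S(Q)>0$ and
$\zeta(Q)>k$. Thus $q_1>p_1-d/2$ and $|Q'-P'|\le3L^4$. Also $q_1<2L$,
because $S\le Ce^{-\nu L}$ on $\{x_1=2L\}$. So $Q$ is an interior point,
and at $Q$
\[
-L^{-5}F''(u)\ge L^{-4}\bigl(\tfrac32S+2\zeta_{x_1}S_{x_1}
+2\nabla'\zeta\cdot\nabla'S\bigr).
\]
At $Q$ we also have
\[
|S_{x_1}|\le|\nabla u_1|=|\nabla h|\le Ch\le CL^{-2}S,
\qquad|\nabla'S|\le C .
\]
It follows that
\[
-F''(u(Q))\ge L\,S(Q)-C/L .
\]

If $|u(Q)|\ge\alpha$, this contradicts $F''\ge\mu_0$. Otherwise $q_1<L$
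and $S(Q)\le C/L$. In that case take $\tilde Q$ from \eqref{nondeg}.
Then $\tilde Q\in\Omega$ and $\zeta(\tilde Q)\ge\zeta(Q)$. By the Harnack
inequality,
\[
L^{-4}K^{-2}(\zeta(Q)-k)\le h(\tilde Q)\le Ch(Q)=CL^{-4}S(Q)(\zeta(Q)-k).
\]
Hence $S(Q)\ge1/C$, a contradiction for large $L$. This proves the claim.

Finally take $\tilde P$ from \eqref{nondeg}. Since
$\zeta(\tilde P)\ge1$, we obtain $h(P)\ge h(\tilde P)/C\ge L^{-4}/C$,
and the lemma follows.
\end{proof}

\subsection{The moving sphere procedure}

After a translation we may assume that $\beta=0$. Fix $\lambda>0$. We
shall prove that
\begin{equation}\label{goal}
u(2\lambda-x_1,X')\ge u(x_1,X')\qquad\text{for }x_1>\lambda .
\end{equation}
Fix $\eps>0$ with $\frac12+2\eps<\eta_1$, and let $T$ be large. We
consider the solution $v(X,t)=u(X-ct\be_y)$ of \eqref{ac} for
$-2T\le t\le0$.

We first confine the front at all relevant heights. Let $H=4cT$ and
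$L_*=L(H/2)$. Suppose that $Q\in\cT$ lies in the set
\[
3L_*\le x_1\le H^{\eta_1},\qquad|z|\le H^{\eta_1},\qquad-H\le y\le H-c .
\]
For $\tau=(H-q_y)/c$ the kernel $\Phi_{Q,\tau}$ has height $H$. With
$\vp=(x_1-2L_*)_+$, the quantity $I_\vp(Q,1)\le I_\vp(Q,\tau)$ is
therefore negligible, contrary to \eqref{detect}. So the set does not
meet $\cT$. It is connected, and \eqref{outer} shows that $u<-\alpha$ in
it.

From now on $L=6L_*=T^{o(1)}$. By Lemma \ref{basic},
\begin{equation}\label{confine}
\begin{gathered}
1+v+|\nabla v|\ \text{ is negligible for}\\
L\le x_1\le3L,\qquad|X'|\le2T^{\frac12+2\eps},\qquad-2T\le t\le0 .
\end{gathered}
\end{equation}

We now define the spheres. Put
\[
\vartheta=T^{-1-\eps},\qquad s_0=T^{-1-2\eps},\qquad R=T^{1+3\eps},
\qquad O=(\lambda+R)\be_1 .
\]
For a parameter $k\ge0$, let $\rho=R-k-\vartheta(t+2T)$ and
\[
r=|X-O|,\qquad\omega=\frac{X-O}r,\qquad d=\rho-r,\qquad
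X^*=O+\frac{\rho^2}r\,\omega .
\]
We work in the compact set
\[
\cK=\{(X,t,k):-2T\le t\le0,\ k\ge0,\ r\le\rho,\ x_1\le3L\}.
\]
On $\cK$ we have $|X'|\le\sqrt{6LR}\le T^{\frac12+2\eps}$ and
\begin{equation}\label{geometry}
x_1\ge\lambda+d,\qquad\omega=-\be_1+O\bigl(\sqrt{L/R}\bigr),\qquad
X^*=X-2d\,\be_1+o(1).
\end{equation}

Let $\bar v(X,t)=v(X^*,t)$. We have
\[
\Delta\bar v=(\rho/r)^4(\Delta v)(X^*,t)+O(1/R),\qquad
\partial_tX^*=2\vartheta\,\frac r\rho\,\partial_rX^* .
\]
Therefore
\begin{equation}\label{vbar}
\bar v_t-\Delta\bar v+F'(\bar v)
=2\vartheta\,\frac r\rho\,\partial_r\bar v+O(L/R).
\end{equation}

Choose a small $d_0\in(0,1)$ and a concave function
$\psi\in C^2([0,\infty))$, constant for large $d$, such that
\[
1\le\psi\le2,\qquad-\psi''\ge2(\mu_0+\max|F''|)\ \text{ on }[0,d_0].
\]
Define
\[
s(t)=s_0+\frac{1-\alpha}8\,e^{-\mu_0(t+2T)/2},\qquad
w=\bar v-v+s(t)\psi(d).
\]

\begin{lemma}\label{spheres}
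If $T$ is sufficiently large, then $w>0$ on $\cK$.
\end{lemma}

\begin{proof}
For $-2T\le t\le-T$, Lemma \ref{profile} applies at the point
$X'-ct\be_y$. By \eqref{geometry},
$|x_1-2d|\le x_1-2\min(d,\lambda)$. So for these times
\[
v=g(f-x_1)+o(1),\qquad
\bar v\ge g\bigl(f-x_1+2\min(d,\lambda)\bigr)-o(1).
\]
It follows that $w>0$ at $t=-2T$, and that
\begin{equation}\label{early}
w>0\quad\text{if }\ t\le-T,\quad d\ge d_0,\quad|v|\le\alpha_1 .
\end{equation}

Suppose the lemma is false. Let $t_0>-2T$ be the first time at which $w$
vanishes, say at $(X,t_0,k)$, and write $s=s(t_0)$. Then $w\ge0$ on
$\cK\cap\{t\le t_0\}$. We have $d>0$, since $\bar v=v$ on the sphere. We
also have $x_1<L$, by \eqref{confine}. Hence, at this point,
$\nabla w=0$ and $w_t-\Delta w\le0$.

We need an approximate monotonicity at time $t_0$. Let $\hat X$ belong to
the ball of radius $\rho$ around $O$, with $\hat x_1\le3L-1$. The points
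$\hat X-\sqrt s\,\hat\omega$ and $\hat X$ are images of each other under
inversion in a smaller sphere of our family. Since $w\ge0$ for that
sphere, $v(\hat X)-v(\hat X-\sqrt s\,\hat\omega)\ge-2s$. As $\nabla^2v$
is bounded,
\begin{equation}\label{approx}
\partial_rv(\hat X,t_0)\ge-C\sqrt s .
\end{equation}

At the touching point, $\partial_r\bar v=\partial_rv+s\psi'$ and
$F'(v)-F'(\bar v)=F''(\xi)s\psi$ for some $\xi\in[\bar v,v]$. Moreover
$s'\ge-\mu_0s/2$ and $L/R=o(s_0)$. So \eqref{vbar} and
$w_t-\Delta w\le0$ give
\begin{equation}\label{touch}
0\ge s\Bigl(F''(\xi)\psi-\psi''-\frac{\mu_0}2\psi\Bigr)
+2\vartheta\,\frac r\rho\,\partial_rv-o(s).
\end{equation}

\emph{Case 1: $d\le d_0$, or $v\le-\alpha$, or $\bar v\ge\alpha$.}
The first term in \eqref{touch} is at least $\mu_0s/2$. By
\eqref{approx} the second is at least $-C\vartheta\sqrt s$. This is
$o(s)$, because $\vartheta=o(\sqrt{s_0})$. We have a contradiction.

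\emph{Case 2: $d>d_0$, $v>-\alpha$ and $\bar v<\alpha$.}
Here $|v|\le\alpha_1$, since $v-\bar v\le2s$. By \eqref{early} we have
$t_0>-T$, and so $s\le2s_0$. Since $|X'|L^4=o(R)$, the set
\[
x_1-d_0/2\le\hat x_1\le3L,\qquad|\hat X'-X'|\le5L^4
\]
lies in the ball of radius $\rho$ around $O$. By \eqref{confine},
\eqref{geometry} and \eqref{approx}, we have
$v_{x_1}\le T^{-1/2}\le\frac12L^{-5}$ in this set at time $t_0$. Lemma
\ref{gradient}, applied at $P=X-ct_0\be_y$, gives $-v_{x_1}\ge L^{-5}$ at
the touching point. Hence $\partial_rv\ge\frac12L^{-5}$ there, and
\eqref{touch} yields
\[
\vartheta L^{-5}\le Cs_0 .
\]
This is false for large $T$, because $\vartheta/s_0=T^\eps$ and
$L=T^{o(1)}$.
\end{proof}

Fix $X$ with $x_1>\lambda$, and take $t=0$, $k=0$. Then
$\rho=R-2T^{-\eps}$, and $(X,0,0)\in\cK$ for large $T$. As $T\to\infty$,
we have $X^*\to(2\lambda-x_1,X')$ and $s(0)\to0$. So Lemma \ref{spheres}
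gives \eqref{goal}.

Let $\lambda\to0$, and repeat the argument for $u(-x_1,X')$. This shows
that $u$ is even in $x_1$. Since \eqref{goal} holds for every
$\lambda>0$, we also have $u_1\le0$ for $x_1>0$. The strong maximum
principle and Lemma \ref{profile} make this inequality strict. This
completes the proof of Theorem \ref{layers}.

\section{Reflection Symmetry of Monotone Traveling Wave Solutions}

In this section we prove Theorem \ref{main}. The first inequality below
is a form of the flux inequality in \cite[Lemma 2.1]{cg}.

\begin{lemma}\label{flux}
Let $u$ solve \eqref{wave}, with $u_y\ge0$ and $u\to1$ as $y\to\infty$
for each $x$. Then, for every Lipschitz function $\zeta\ge0$ with compact
support or with Gaussian decay,
\begin{equation}\label{fluxineq}
\int\zeta\,e\le\int\bigl(\sigma-G(u)\bigr)|\nabla\zeta| .
\end{equation}
In particular $\Theta_\infty<\infty$. If \eqref{outer} holds as well,
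then $\Theta_\infty\le2\sigma$.
\end{lemma}

\begin{proof}
We have $e_y=\dv(u_y\nabla u)+cu_y^2$ and
$u_y|\nabla u|\le\partial_yG(u)$. Hence
\[
\frac d{ds}\int\zeta(X)\,e(X+s\be_y)\,dX
\ge-\frac d{ds}\int|\nabla\zeta(X)|\,G(u(X+s\be_y))\,dX .
\]
Integration over $0<s<\infty$ gives \eqref{fluxineq}. A standard cutoff
then shows that every ball of radius $r$ has energy at most $Cr^{n-1}$,
so $\Theta_\infty<\infty$.

Assume \eqref{outer}, and use the notation of Section \ref{sec22} with
$H=c\tau$. Take $\zeta=\chi(x_1)\bar\Phi_{0,\tau}$, where $\chi=1$ for
$|x_1|\le2L$ and $\chi$ decreases linearly to $0$ at $|x_1|=3L$. Then
\eqref{fluxineq} gives $\Theta(0,\tau)\le2\sigma+CL/\sqrt\tau$, up to a
negligible error.
\end{proof}

From now on $u$ is as in Theorem \ref{main}. By \eqref{growth} and Lemma
\ref{basic}(ii), $u\to1$ as $y\to\infty$, so Lemma \ref{flux} applies. We
may assume that $p>1$, and we fix $\eta\in(\frac12,\frac1p)$. Then
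\eqref{inner} holds with $b(Y)=0$ and $a=1/(3\mu)$. It remains to prove
\eqref{outer}.

For $|z|\le y^\eta$, condition \eqref{growth} allows us to use Lemma
\ref{basic}(iii) with $l=\kappa^{-1}\log y-C$. Thus
$e(0,z,y)\le Cy^{-2\mu'/\kappa}$. Taking $\mu'$ close to $\mu$ and
$\kappa$ close to $2\mu$, we obtain, for every $\eps>0$,
\begin{equation}\label{force}
\int_{\{x_1=0\}}\Phi_{0,\tau}A\,dX'\le C_\eps\tau^{-1+\eps/2}
\qquad(\tau\ge1).
\end{equation}

\begin{lemma}\label{thin}
As $r\to\infty$,
\[
\sup\{|x_1|:X\in\cT,\ |x|\le r,\ |y|\le r^2\}\le r^{o(1)} .
\]
\end{lemma}

\begin{proof}
Fix $\eps\in(0,\frac12)$. Let $h(r)$ be the above supremum plus $r^\eps$,
and put
\[
\hat h(r)=\sup_{\lambda\ge1}\frac{h(\lambda r)}\lambda .
\]
Then $\hat h(r)\le2r$ for $r\ge1$, and
$\hat h(\lambda r)\le\lambda\hat h(r)$ for $\lambda\ge1$.

We begin with a bound for moments. Let $s$ be large, let $j\ge1$, and let
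$|X-cs^2\be_y|\le js$. If $|x_1|\ge2h(C_0js)$, where $C_0$ depends only
on $c$, then $\dist(X,\cT)\ge|x_1|/2\ge(js)^\eps$. So such points
contribute at most $1$ to $\int|x_1|^ke$, for $k=1,2$. We apply
\eqref{balls} to the remaining points and sum over integers $j$. This
gives, for $\lambda\ge0$,
\begin{equation}\label{tails}
\int_{|X-cs^2\be_y|\ge\lambda s}|x_1|^k\,\Phi_{Q,\tau}\,e
\le Ce^{-\lambda^2/16}\,\hat h(s)^k ,
\end{equation}
whenever $q_y+c\tau=cs^2$, $|(q_1,q_z)|\le s$ and
$s^2/2\le\tau\le2s^2$.

Put $M(\tau)=I_{|x_1|}(0,\tau)$. Let $Q\in\cT$ satisfy $|(q_1,q_z)|\le r$
and $|q_y|\le r^2$. For a large constant $N$, take $s=\sqrt N\,r$ and
$\tau=Nr^2-q_y/c$. On the ball $|X-cs^2\be_y|\le Nr$ we have
$\Phi_{Q,\tau}\le C\Phi_{0,Nr^2}$, with $C$ independent of $N$. By
\eqref{detect}, the monotonicity of $I_{|x_1|}$, and \eqref{tails},
\[
|q_1|-1\le CI_{|x_1|}(Q,\tau)\le CM(Nr^2)+C\sqrt N\,e^{-N/16}\,\hat h(r).
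\]
We fix $N$ so large that, for large $r$,
\begin{equation}\label{sup}
h(r)\le CM(Nr^2)+\tfrac14\hat h(r)+2r^\eps .
\end{equation}

Let $\theta\in(0,1)$ and $K>0$. Use \eqref{identity} with $\vp=|x_1|$,
the inequality $|x_1|\le K+x_1^2/K$, and then \eqref{convex} and
\eqref{force}. We find
\[
M(Nr^2)\le M(\theta^2r^2)+K\bigl(\Theta_\infty-\Theta(0,\theta^2r^2)\bigr)
+K^{-1}I_{x_1^2}(0,Nr^2)+Cr^\eps .
\]
By \eqref{tails}, $M(\theta^2r^2)\le C\hat h(\theta r)$ and
$I_{x_1^2}(0,Nr^2)\le CN\hat h(r)^2$. Take for $K$ a large fixed multiple
of $\hat h(r)$. Since $\Theta(0,\theta^2r^2)\to\Theta_\infty<\infty$,
inequality \eqref{sup} becomes
\[
h(r)\le C_1\hat h(\theta r)+\tfrac12\hat h(r)+Cr^\eps
\qquad\text{for }r\ge r_0(\theta),
\]
where $C_1$ does not depend on $\theta$. Apply this with $\lambda r$ in
place of $r$, divide by $\lambda$, and take the supremum over
$\lambda\ge1$. The result is
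\[
\hat h(r)\le2C_1\hat h(\theta r)+Cr^\eps .
\]
If we choose $\theta$ with $2C_1\theta^{2\eps}\le\frac12$, iteration shows
that $\hat h(r)\le Cr^{2\eps}$. Since $\eps$ is arbitrary, the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{thin} there is a function $L(Y)=Y^{o(1)}$, with
$L(Y)\ge(\log Y)^2$, such that $\cT$ misses the two connected sets
\[
\{L(Y)\le\pm x_1\le Y^\eta,\ |z|\le Y^\eta,\ Y\le y\le4Y\}.
\]
Suppose that $u>\alpha$ in one of them, say the one with $x_1>0$, for a
sequence $Y\to\infty$. Put $c\tau=H=2Y$ and $L=L(Y)$. Apply
\eqref{fluxineq} to $\zeta=\chi(x_1)\bar\Phi_{0,\tau}$, where $\chi=1$ on
$[1,2L]$, $\chi=0$ outside $[0,2L+1]$, and $|\chi'|\le1$.

On the support of $\chi'$ and for $X'\in Z_H$, Lemma \ref{basic}(ii)
gives $\sigma-G(u)\le H^{-\delta}$ for some $\delta>0$. Hence
\[
I_{(x_1-1)_+}(0,\tau)\le CL\bigl(H^{-\delta}+L/\sqrt\tau\bigr)
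\longrightarrow0 .
\]
This is impossible, because the left side is positive and nondecreasing
in $\tau$. So \eqref{outer} holds for all large $Y$. Lemma \ref{flux} now
gives $\Theta_\infty\le2\sigma$, and Theorem \ref{layers} applies.
\end{proof}

\section{Even Symmetry of Traveling Wave Solutions in $\R^2$ without Monotonicity}

In this section $u$ is as in Theorem \ref{plane}, and $x=x_1$. We verify
the hypotheses of Theorem \ref{layers}. Equation \eqref{wave} gives
\begin{equation}\label{laws}
\partial_y(e-u_y^2)=\partial_x(u_xu_y)+cu_y^2,\qquad
\partial_y(u_xu_y)+cu_xu_y=\partial_xA .
\end{equation}
Integrating the first relation yields the Hamiltonian identity of
\cite{gui}. Since the energy on horizontal lines is bounded, it shows
that $\int_{\R^2}u_y^2<\infty$. Hence $u_y\to0$ uniformly as
$|y|\to\infty$.

Every limit of translates of $u$ along points with $|y|\to\infty$ is
therefore a finite energy solution of $U''=F'(U)$. Such a solution is
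$\pm1$ or a translate of $g(\pm x)$. It follows that for large $|y|$ the
zero set of $u$ consists of finitely many graphs over the $y$-axis. Their
slopes tend to zero, their mutual distances tend to infinity, and $\cT$
lies within a bounded distance of them. In the remaining strip $\cT$ is
bounded, because the energy of the strip is finite. Thus
$\cT\subset\{|x|\le C+|y|\}$.

For $y\ge y_0$ there are two graphs, $x=f_1(y)$ and $x=f_2(y)$, with
$l=f_2-f_1\to\infty$. Replacing $u$ by $-u$ and $F(s)$ by $F(-s)$ if
necessary, we may assume that $u>0$ between them. By Lemma \ref{basic},
\begin{equation}\label{decay2}
e(x,y)\le C\exp\bigl(-\nu'\dist(x,\{f_1(y),f_2(y)\})\bigr)
\qquad(y\ge y_0)
\end{equation}
for some $\nu'>0$. Hence $\int_\R e\,dx\to2\sigma$ as $y\to\infty$, and
$\Theta_\infty\le2\sigma$. It remains to estimate $f_1$ and $f_2$.

\begin{lemma}\label{width}
There are $C,a>0$ such that, for all large $y$ and all $y'\in[y_0,y]$,
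\begin{gather}
f_2(y')\le f_2(y)+C,\qquad f_1(y')\ge f_1(y)-C,\label{nested}\\
|f_1(y)|+|f_2(y)|\le C\log y,\qquad l(y)\ge4a\log y.\label{logs}
\end{gather}
\end{lemma}

\begin{proof}
For a convex function $\vp\ge0$ of at most quadratic growth, put
\[
J_\vp(y)=\int_\R\Bigl(\vp\,(e-u_y^2)-\frac1c\,\vp'u_xu_y\Bigr)dx .
\]
By \eqref{laws},
\begin{equation}\label{J}
J_\vp'(y)=c\int_\R\vp\,u_y^2\,dx+\frac1c\int_\R\vp''A\,dx\ge0 .
\end{equation}
We have $e-u_y^2\ge u_x^2$. So, if $\vp$ is $1$-Lipschitz,
\eqref{decay2} gives
\begin{equation}\label{Jsize}
C^{-1}\bigl(\vp(f_1)+\vp(f_2)\bigr)-C\le J_\vp
\le C\bigl(1+\vp(f_1)+\vp(f_2)\bigr).
\end{equation}
Taking $\vp=(x-f_2(y))_+$ and $\vp=(f_1(y)-x)_+$ in \eqref{J} and
\eqref{Jsize}, we obtain \eqref{nested}.

Next we show that $l(y)\le C\log y$. Let $K$ be a large constant, and
suppose that $l(y)>K\log y$. Choose $y_1\in(y_0,y)$ with
$l(y_1)=K\log y$. Let $b$ be the midpoint of $f_1(y_1)$ and $f_2(y_1)$,
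and let $\vp=|x-b|$. For $t\in[y_1,y]$, \eqref{nested} and
\eqref{decay2} give
\[
A(b,t)\le y^{-2},\qquad
\int_\R\vp\,u_y^2\,dx\le\bigl(l(t)+K\log y\bigr)\int_\R u_y^2\,dx+y^{-2}.
\]
By \eqref{J} and \eqref{Jsize},
\[
J_\vp'(t)\le C\bigl(J_\vp(t)+K\log y\bigr)\int_\R u_y^2(x,t)\,dx+Cy^{-2}.
\]
Since $u_y\in L^2(\R^2)$ and $J_\vp(y_1)\le CK\log y$, Gronwall's
inequality yields $l(y)\le C\log y$. Together with \eqref{nested} for
$y'=y_0$, this is the first estimate in \eqref{logs}.

Finally take $\vp=x^2$. Then $J_\vp(y)\le C(\log y)^2$, so \eqref{J}
gives
\[
\int_{y_0}^y\int_\R A\,dx\,dt\le C(\log y)^2 .
\]
At a maximum point of $u(\cdot,t)$ between its zeros, we have $u_x=0$ and
hence $A\ge F(u)$. Since $g^{-1}\circ u$ is $1$-Lipschitz,
$F(u)\ge C^{-1}e^{-Cl(t)}$ there. As $A$ is nonnegative and Lipschitz,
\eqref{nested} implies that
\[
\int_\R A(x,t)\,dx\ge C^{-1}e^{-Cl(y)}\qquad(y_0\le t\le y).
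\]
Thus $(y-y_0)e^{-Cl(y)}\le C(\log y)^2$, which gives the second estimate
in \eqref{logs}.
\end{proof}

By Lemma \ref{width}, conditions \eqref{inner} and \eqref{outer} hold
with $b(Y)=\frac12(f_1(Y)+f_2(Y))$ and $L(Y)=(\log Y)^2$. Theorem
\ref{plane} now follows from Theorem \ref{layers}.

We close with the questions that remain in higher dimensions.

\begin{questions}
Let $n\ge4$, and let $u$ satisfy \eqref{wave} and \eqref{mono}. Suppose
that the parabolic blow-down of $u$ is a hyperplane of multiplicity two.
Must $u$ satisfy \eqref{inner} and \eqref{outer} in suitable coordinates?
Does Theorem \ref{main} remain true if \eqref{growth} is required only on
the hyperplane $x_1=0$?
\end{questions}

\end{document}
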